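\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\P}{\operatorname{\mathsf{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}[1]{\mathbf{I}\{#1\}}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cx}{\le_{\mathrm{cx}}}

\begin{document}

\title{Linear functions are extremal\\ among separately Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that, for every convex function $\vp$, the maximum of $\E\vp(Y-\E Y)$ over all separately Lipschitz functions $Y$ of independent random variables is attained on a linear function, provided that each of the variables takes two values or has a log-concave density. No symmetry or monotonicity is assumed, and no constant factor is lost. The same principle holds on Poisson space. On arbitrary product spaces, additive moment bounds for sums of independent random variables extend to separately Lipschitz functions with the same constants. As applications, the exact form of the bounded differences inequality is found for all convex moments, and best possible concentration bounds of the von Bahr--Esseen and Rosenthal types are obtained.
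\end{abstract}

\tableofcontents

\section{Summary and discussion}

\subsection{Summary}

Throughout, $\vp\colon\R\to\R$ is a convex function. For an integrable random variable (r.v.) $U$, put $\tilde U:=U-\E U$; note that $\E\vp(U)$ exists in $(-\infty,\infty]$. We write $U\cx V$ if $\E\vp(U)\le\E\vp(V)$ for all convex $\vp$. A r.v.\ is called \emph{two-valued} if it takes at most two values.

Let $X_1,\dots,X_n$ be independent r.v.'s, and let
\[
Y:=g(X_1,\dots,X_n).
\]
How large can $\E\vp(\tilde Y)$ be, given only bounds on the increments of $g$ in each argument? The usual approach is to expand $\tilde Y$ into martingale differences and apply a martingale inequality. In general this loses something, even if the martingale inequality is optimal. The exact answer is given by sums of independent r.v.'s.

\begin{theorem}\label{th}\
\begin{enumerate}[(I)]
\item Suppose that each $X_i$ is real and either is two-valued or has a log-concave density. Let $c_1,\dots,c_n\ge0$, and suppose that
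\begin{equation}\label{eq:lip}
|g(x)-g(y)|\le\sum_{i=1}^nc_i|x_i-y_i|\quad\text{for all }x,y\in\R^n.
\end{equation}
Then for every convex $\vp$
\begin{equation}\label{eq:I}
\E\vp(\tilde Y)\le\max_{\si\in\{-1,1\}^n}\E\vp(L_\si),\quad\text{where}\quad L_\si:=\sum_{i=1}^n\si_ic_i\tilde X_i.
\end{equation}
Moreover, $\tilde Y\cx L_{\si^*}$ for some random sign vector $\si^*$ independent of $(X_1,\dots,X_n)$.

\item Let $\eta$ be a Poisson process on a measurable space $\X$, with a $\si$-finite atomless intensity measure $\mu$. Let $\rho\colon\X\to[0,\infty)$ be measurable, with $\int(\rho\wedge\rho^2)\dd\mu<\infty$. Suppose that $F=g(\eta)$ is integrable and
\begin{equation}\label{eq:D}
|g(\eta+\delta_x)-g(\eta)|\le\rho(x)\quad(\P\otimes\mu)\text{-a.e.}
\end{equation}
Then for every convex $\vp$
\begin{equation}\label{eq:II}
\E\vp(\tilde F)\le\sup_\si\E\vp\Big(\int\si\rho\dd(\eta-\mu)\Big),
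\end{equation}
where the supremum is over all measurable $\si\colon\X\to\{-1,1\}$.

\item Take any convex $\vp$, real $C$, and Borel functions $w_1,\dots,w_n\colon[0,\infty)\to[0,\infty]$ such that
\begin{equation}\label{eq:sums}
\E\vp\Big(\sum_{i=1}^n\tilde Z_i\Big)\le C+\sum_{i=1}^n\E w_i(|Z_i|)
\end{equation}
for all independent two-valued real r.v.'s $Z_1,\dots,Z_n$. Let $X_1,\dots,X_n$ take values in arbitrary measurable spaces $\X_1,\dots,\X_n$. Suppose that $g$ is measurable, $\E|Y|<\infty$, and, for some measurable $r_i\colon\X_i\to[0,\infty)$,
\begin{equation}\label{eq:r}
|g(x)-g(y)|\le r_i(x_i)+r_i(y_i)
\end{equation}
whenever $x$ and $y$ differ only in the $i$th coordinate. Then
\begin{equation}\label{eq:III}
\E\vp(\tilde Y)\le C+\sum_{i=1}^n\E w_i\big(r_i(X_i)\big).
\end{equation}
\end{enumerate}
\end{theorem}

All three parts are exact. The r.v.'s on the right-hand sides of \eqref{eq:I} and \eqref{eq:II} satisfy \eqref{eq:lip} and \eqref{eq:D}, respectively. Inequality \eqref{eq:sums} is the special case $g(x)=\sum x_i$, $r_i=|\cdot|$ of \eqref{eq:III}.

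In part (I), it is enough for $g$ to be defined on the product of the supports of the $X_i$'s, since it can then be extended to $\R^n$ with \eqref{eq:lip} preserved. In part (II), an intensity with atoms can be made atomless by attaching independent uniform marks to the points of $\eta$.

\subsection{Discussion}

Below we
\begin{enumerate}
\item solve the extremal problem for convex moments of functions with bounded differences;
\item apply the theorem to inequalities of the von Bahr--Esseen (vBE) and Rosenthal types;
\item derive bounds on tails and transport distances;
\item show that the conditions on the $X_i$'s in part (I) cannot be dropped;
\item compare the results and the method with earlier work.
\end{enumerate}

\subsubsection{Functions with bounded differences}

Consider the setting of McDiarmid's inequality \cite{mcd}: the $X_i$'s are independent with values in arbitrary spaces, $g$ is measurable, and changing the $i$th argument changes $g$ by at most $c_i$. Let $B_{n,\theta}$ denote a binomial r.v.\ with parameters $n$ and $\theta$.

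\begin{corollary}\label{cor:bd}
In this setting, for every convex $\vp$
\begin{equation}\label{eq:bd}
\E\vp(\tilde Y)\le\max_{\theta_1,\dots,\theta_n\in[0,1]}\E\vp\Big(\sum_{i=1}^nc_i(B_i-\theta_i)\Big),
\end{equation}
where the $B_i$'s are independent Bernoulli r.v.'s with means $\theta_i$. If $c_1=\dots=c_n=1$, then
\begin{equation}\label{eq:bin}
\E\vp(\tilde Y)\le\max_{\theta\in[0,1]}\E\vp(B_{n,\theta}-n\theta)
\end{equation}
and, in particular,
\begin{equation}\label{eq:mad}
\E|\tilde Y|\le\max_{1\le j\le n}2j\binom nj\Big(\frac j{n+1}\Big)^j\Big(1-\frac j{n+1}\Big)^{n+1-j}.
\end{equation}
Each of these bounds is attained.
\end{corollary}

Thus, as far as convex moments go, McDiarmid's class of functions is no worse than Hoeffding's class of sums of bounded r.v.'s.

This does not follow from the bounds on the conditional ranges of the martingale differences. For $n=2$, the bound \eqref{eq:mad} is $\frac{16}{27}$. On the other hand, let $\xi_1=\pm\frac12$ with equal probabilities, and let $\xi_2=2\xi_1(B-\frac34)$, where $B$ is an independent Bernoulli r.v.\ with mean $\frac34$. Then $\xi_1,\xi_2$ are martingale differences with conditional ranges of length $1$, but $\E|\xi_1+\xi_2|=\frac58>\frac{16}{27}$. A martingale can choose the skewness of its next step according to its current position. Theorem~\ref{th} shows that a separately Lipschitz function gains nothing from such choices.

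\subsubsection{Application: bounds of the von Bahr--Esseen and Rosenthal types}

Following Pinelis \cite{vbe}, suppose that replacing the $i$th argument $v$ of $g$ by $u$ changes $g$ by at most $\rho_i(u,v)$, where $\rho_i\colon\X_i\times\X_i\to\R$ is measurable. Suppose also that $\E|Y|<\infty$, and fix any points $o_i\in\X_i$. Then \eqref{eq:r} holds with $r_i=\rho_i(\cdot,o_i)$.

Let $\F_{1,2}$ be the class of even functions $f\in C^1(\R)$ such that $f(0)=0$ and $f'$ is nondecreasing and concave on $[0,\infty)$. For nonzero $f\in\F_{1,2}$, put
\[
C_f:=\sup_{0<x<s}\frac{f(x-s)-f(x)+sf'(x)}{f(s)}.
\]
It was proved in \cite{vbe} that $C_f$ is the optimal constant in an extension of the vBE inequality \cite{bahr} for martingales. Inequality \eqref{eq:Cf} below was deduced there with the constant $\kappa_fC_f$, where $\kappa_f\in[1,2]$ is a re-centering factor. For $f=|\cdot|^{3/2}$, for instance, $\kappa_f=1.14\dots$ and $C_f=1.306\dots$.

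For $p\in(1,2]$, let $K_p$ be the least constant such that
\[
\E\Big|\sum_i\tilde Z_i\Big|^p\le K_p\sum_i\E|Z_i|^p
\]
for all finite families of independent two-valued real r.v.'s $Z_i$.

\begin{corollary}\label{cor:vbe}\
\begin{enumerate}[(i)]
\item For every nonzero $f\in\F_{1,2}$
\begin{equation}\label{eq:Cf}
\E f(Y)\le f(\E Y)+C_f\sum_{i=1}^n\E f\big(\rho_i(X_i,o_i)\big),
\end{equation}
and the constant $C_f$ is the best possible for each $n\ge1$.
\item For every $p\in(1,2]$ one has $K_p\le C_{|\cdot|^p}$ and
\begin{equation}\label{eq:Kp}
\E|Y-\E Y|^p\le K_p\sum_{i=1}^n\E\rho_i(X_i,o_i)^p.
\end{equation}
In particular, if the $X_i$'s are independent integrable random vectors in a separable Banach space and $S:=\sum X_i$, then
\begin{equation}\label{eq:acosta}
\E\big|\|S\|-\E\|S\|\big|^p\le K_p\sum_{i=1}^n\E\|X_i\|^p.
\end{equation}
Among constants not depending on $n$, $K_p$ is the best possible in \eqref{eq:Kp}, and also in \eqref{eq:acosta} for each nonzero Banach space.
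\end{enumerate}
\end{corollary}

Inequality \eqref{eq:acosta}, with a larger constant, is due to de Acosta \cite{acosta}. So, the best constant in his inequality does not depend on the space. We do not evaluate $K_p$ here. Part (i) is the more elementary one: it could also be obtained by the martingale method, using inequality \eqref{eq:step} below.

Now let $p>2$ and $A,B\in(0,\infty)$. Let $\mathcal E_p(A,B)$ be the exact Rosenthal bound, that is, the supremum of $\E|\sum Z_i|^p$ over all finite families of independent zero-mean r.v.'s with $\sum\E|Z_i|^p=A$ and $\sum\E Z_i^2=B$. It is known that
\[
\mathcal E_p(A,B)=\begin{cases}A+B^{p/2}\E|N|^p&\text{if }2<p\le4,\\ c^p\E|\Pi_\la-\la|^p&\text{if }p\ge4,\end{cases}
\]
where $N$ is standard normal, $\Pi_\la$ is Poisson with mean $\la$, $c^p\la=A$, and $c^2\la=B$. For $p\in(2,3]\cup[5,\infty)$ this is due to Pinelis \cite{ros}. For the other $p$, see Chen et al.\ \cite{chen} and the work of Ivanisvili cited there.

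\begin{corollary}\label{cor:ros}
In the setting of part (II) of Theorem~\ref{th}, let $\int\rho^p\dd\mu=A$ and $\int\rho^2\dd\mu=B$, where $p>2$. Then
\[
\E|F-\E F|^p\le\mathcal E_p(A,B),
\]
and this bound is the best possible in terms of $p$, $A$, and $B$.
\end{corollary}

We do not claim such a bound on arbitrary product spaces, because $\mathcal E_p(A,B)$ is not additive over the coordinates, as part (III) requires. A Rosenthal-type bound for that setting, based on the martingale method, is given in \cite{recenter}.

\subsubsection{Tails and transport distances}

In the setting of part (I), let $\nu$ be the distribution of $(X_1,\dots,X_n)$. For a Borel set $A$ with $\nu(A)>0$, put $\nu_A:=\nu(\cdot\,|A)$. Let $W_1$ be the Kantorovich distance for the cost $\sum c_i|x_i-y_i|$, and put
\[
\Lambda(\alpha):=\inf_{t\in\R}\big[\alpha t+\max_\si\E(L_\si-t)_+\big],\qquad\alpha\in[0,1].
\]

\begin{corollary}\label{cor:tail}\
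\begin{enumerate}[(i)]
\item Let $Q$ be a nonincreasing log-concave function on $\R$ such that $\P(L_\si\ge t)\le Q(t)$ for all $\si$ and $t$. Then $\P(\tilde Y\ge t)\le e\,Q(t)$ for all $t$.
\item One has $\nu(A)\,W_1(\nu_A,\nu)\le\Lambda(\nu(A))$. If all the $X_i$'s have log-concave densities and all $c_i>0$, then $\Lambda$ is the least nonnegative concave function on $[0,1]$ with this property, even if $A$ ranges only over half-spaces.
\end{enumerate}
\end{corollary}

The passage from moments to tails in part (i) is a known device; see e.g.\ \cite{bent04,normal}. Tail probabilities themselves need not be maximized by linear functions; cf.\ \cite{dz}.

\subsubsection{On the conditions in part (I)}

Some restriction on the tails is needed already for $n=1$. Let $X$ be symmetric and integrable, with $\P(X>t+1)/\P(X>t)\to1$ as $t\to\infty$. Then $\E(|X|-\E|X|-t)_+\sim2\E(X-t)_+$, so that \eqref{eq:I} fails for $g=|\cdot|$.

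One might still hope that, for arbitrary distributions, sums $f_1(X_1)+\dots+f_n(X_n)$ of Lipschitz functions are extremal. This is true for quadratic and exponential $\vp$; see \cite{abs,bht}. For general convex $\vp$, it fails as soon as three values are allowed.

\begin{proposition}\label{prop:ex}
Let $X_1$ and $X_2$ be independent, each taking the values $-1,0,2$ with probabilities $0.01$, $0.89$, $0.1$, respectively. On $\{-1,0,2\}^2$, let $g(x_1,x_2):=|x_1|+|x_2|$, except that $g(-1,-1):=0$. Let $\vp(z):=(z-2)_+$. Then $g$ satisfies \eqref{eq:lip} with $c_1=c_2=1$, and
\[
\E\vp(\tilde Y)>\E\vp(\tilde S)
\]
for every $S=f_1(X_1)+f_2(X_2)$ with $1$-Lipschitz $f_1$ and $f_2$.
\end{proposition}

\subsubsection{Comparisons with known results}

The martingale method goes back to Yurinski\u\i\ \cite{yur}. For two-valued $X_i$'s, the martingale differences of $Y$ are $h_i\tilde X_i$, with predictable $h_i\in[-c_i,c_i]$. If the $X_i$'s are symmetric, or if $g$ is coordinatewise monotone, then \eqref{eq:I} follows at once. The difficulty is that otherwise the sign of $h_i$ matters and depends on the past. Symmetric log-concave laws can likewise be treated one coordinate at a time, by means of one-dimensional isoperimetry \cite{bobkov}.

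The closest earlier comparison results known to us are based on martingale representations. Bentkus \cite{bent07} and Pinelis \cite{normal} obtained normal-type bounds for separately Lipschitz functions. Marchina \cite{march} obtained comparison inequalities for separately convex functions. Klein, Ma, and Privault \cite{kmp} proved convex comparisons for martingales with jumps and for Poisson functionals, under sign or ordering conditions on the jumps or under the additional convexity of $\vp'$. The identification of the extremal functions for all convex $\vp$ in Theorem~\ref{th} appears to be new.

The new step is contained in Lemmas~\ref{lem:two} and \ref{lem:lc}. One coordinate is replaced by an independent copy, and a linear term in the original coordinate is added. The sign of that term does not depend on the other coordinates, so that the step can be iterated without loss.

The other ingredients are borrowed. Independent copies are used in a similar spirit in the Maurey--Pisier inequality \cite{pisier} and in decoupling \cite{pg}, generally at the cost of a constant factor. Splitting a measure into pieces that preserve one linear constraint is the localization idea of \cite{kls}. The decomposition into zero-mean two-point laws is classical; see \cite{disint}. The least concave majorant in the proof of Lemma~\ref{lem:lc} is the standard construction of monotone regression.

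\section{Proofs}

The corollaries and Proposition~\ref{prop:ex} are proved in Subsection~\ref{sub:cor}. Theorem~\ref{th}, whose proof does not use them, is proved in Subsection~\ref{sub:th}. We shall use the following standard facts about integrable r.v.'s.
\begin{enumerate}[(a)]
\item The relation $\cx$ is preserved when an independent r.v.\ is added to both sides. If $V$ is zero-mean and independent of $U$, then $U\cx U+V$.
\item If $\E U=0$ and $s\in[0,1]$, then $sU\cx U$.
\item If $\E U=\E V$ and $\E(U-t)_+\le\E(V-t)_+$ for all real $t$, then $U\cx V$.
\item Every convex $\vp$ is the limit of an increasing sequence of Lipschitz convex functions.
\end{enumerate}

\subsection{Proofs of Corollaries~\ref{cor:bd}--\ref{cor:tail} and Proposition~\ref{prop:ex}}\label{sub:cor}

\begin{proof}[Proof of Corollary~\ref{cor:bd}]
Condition \eqref{eq:r} holds with $r_i\equiv c_i/2$. Let $w_i$ be $0$ on $[0,c_i/2]$ and $\infty$ elsewhere, and let $C$ be the right-hand side of \eqref{eq:bd}. If $Z_i$ is two-valued and $|Z_i|\le c_i/2$, then $\tilde Z_i=s_ic_i(B_i-\theta_i)$ for some $s_i\in[0,1]$ and some Bernoulli r.v.\ $B_i$. So, \eqref{eq:sums} holds by (a) and (b), and part (III) of Theorem~\ref{th} yields \eqref{eq:bd}.

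By Hoeffding's theorem \cite[Theorem~3]{hoeff}, $\sum B_i\cx B_{n,\theta}$ with $\theta=\frac1n\sum\theta_i$. This gives \eqref{eq:bin}. Finally,
\[
\E|B_{n,\theta}-n\theta|=2\max_{1\le j\le n}\E(B_{n,\theta}-n\theta)\ii{B_{n,\theta}\ge j}
=2\max_{1\le j\le n}j\binom nj\theta^j(1-\theta)^{n+1-j},
\]
and the $j$th expression is largest at $\theta=j/(n+1)$. All the bounds are attained on weighted sums of Bernoulli r.v.'s.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vbe}]\

\textbf{(i)}\quad It is shown in \cite[proof of Lemma~2.5]{vbe} that
\[
f(y+z)\le f(y)+zf'(y)+C_ff(z)\quad\text{for all real }y,z.
\]
Take any real $x$ and any integrable r.v.\ $Z$. Put $y:=x-\E Z$ and $z:=Z$, and take expectations. Since $f(y)+f'(y)\E Z\le f(x)$ by convexity, we get
\begin{equation}\label{eq:step}
\E f(x+\tilde Z)\le f(x)+C_f\E f(Z).
\end{equation}
Iterating, we see that \eqref{eq:sums} holds with $\vp=f(m+\cdot)$, $C=f(m)$, and $w_i=C_ff$, for every real $m$. With $m=\E Y$, part (III) of Theorem~\ref{th} gives \eqref{eq:Cf}.

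For the optimality, take $0<x<s$. Let $Y=X_1$ equal $x-s$ with probability $\theta$ and $x$ otherwise. Let $o_1=x$, $\rho_1(u,v)=|u-v|$, and $\rho_i=0$ for $i>1$. Then, as $\theta\downarrow0$,
\[
\frac{\E f(Y)-f(\E Y)}{\E f(\rho_1(X_1,o_1))}\longrightarrow\frac{f(x-s)-f(x)+sf'(x)}{f(s)}.
\]

\textbf{(ii)}\quad The case $m=0$, $f=|\cdot|^p$ above gives $K_p\le C_{|\cdot|^p}$. Inequality \eqref{eq:Kp} is part (III) of Theorem~\ref{th} with $\vp=|\cdot|^p$, $C=0$, and $w_i=K_p|\cdot|^p$. Inequality \eqref{eq:acosta} is a special case of it.

For the optimality, take independent two-valued $Z_1,\dots,Z_n$, a number $R$ such that $|\sum Z_i|\le R$, and a unit vector $u$. Consider the vectors $Z_1u,\dots,Z_nu$ together with $q$ nonrandom vectors equal to $Ru/q$. Then $\|S\|-\E\|S\|=\sum\tilde Z_i$. The nonrandom vectors contribute $q^{1-p}R^p$ to the sum in \eqref{eq:acosta}, and this tends to $0$ as $q\to\infty$.
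\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ros}]
Take any $\si$ as in \eqref{eq:II} and any set $M$ with $\mu(M)<\infty$. The r.v.\ $\int_M\si\rho\dd(\eta-\mu)$ has a centered compound Poisson distribution. By \cite[Lemma~2.1]{ros}, it is a limit in distribution of sums of independent zero-mean r.v.'s with $\sum\E|Z_i|^p\le A$ and $\sum\E Z_i^2\le B$. Also, $\mathcal E_p$ is nondecreasing in both arguments \cite[Proposition~1.1]{ros}. So, by Fatou's lemma, the $p$th absolute moment of this r.v.\ is at most $\mathcal E_p(A,B)$. Let $M\uparrow\X$, use Fatou's lemma again, and apply \eqref{eq:II}.

Conversely, $\mathcal E_p(A,B)$ is approached by the $p$th absolute moments of centered compound Poisson r.v.'s whose jump measures $G$ satisfy $\int|x|^p\dd G=A$ and $\int x^2\dd G=B$. See \cite[Theorem~A]{ros}, due to Utev, for $p\ge3$, and \cite[Theorem~1.5 and Proposition~1.6]{ros} for $2<p\le3$. Each such r.v.\ is a linear Poisson functional satisfying \eqref{eq:D}, with $\rho$ equal to the absolute value of the jump.
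\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]\

\textbf{(i)}\quad By \eqref{eq:I}, for $h<t$
\[
\P(\tilde Y\ge t)\le\max_\si\frac{\E(L_\si-h)_+}{t-h}\le\frac1{t-h}\int_h^\infty Q(u)\dd u.
\]
If $Q=0$ on $(t,\infty)$, then $L_\si\le t$ a.s. As $h\uparrow t$, the middle expression tends to $\max_\si\P(L_\si=t)\le Q(t)$. Otherwise, there is some $b\ge0$ such that $Q(u)\le Q(t)e^{-b(u-t)}$ for all $u$. If $b=0$, then $Q(t)\ge Q(-\infty)\ge1$. If $b>0$, take $h=t-1/b$.

\textbf{(ii)}\quad Put $X:=(X_1,\dots,X_n)$. By the Kantorovich--Rubinstein duality, $\nu(A)W_1(\nu_A,\nu)$ is the supremum of $\E\tilde Y\ii{X\in A}$ over all $g$ satisfying \eqref{eq:lip}. Since $\E\tilde Y\ii{X\in A}\le\nu(A)t+\E(\tilde Y-t)_+$ for all $t$, the bound follows from \eqref{eq:I}.

Under the additional conditions, $L_\si$ has a density. Let $\Lambda_\si(\alpha)$ be the integral of $L_\si$ over the half-space $\{L_\si>s\}$ of probability $\alpha$. Then $\Lambda_\si$ is continuous on $[0,1]$, and $\E(L_\si-t)_+=\max_\alpha[\Lambda_\si(\alpha)-\alpha t]$. Hence $\Lambda$ is the least concave majorant of $\max_\si\Lambda_\si$. It remains to note that $\Lambda_\si(\alpha)\le\nu(A)W_1(\nu_A,\nu)$ for that half-space $A$.
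\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
The Lipschitz property holds because $g(0,-1)=1$, $g(2,-1)=3$, and $g$ is symmetric. One has $\E Y=0.4198$, $\P(Y=4)=0.01$, $\P(Y=3)=0.002$, and $Y\le2$ otherwise. So,
\[
\E\vp(\tilde Y)=0.01\cdot1.5802+0.002\cdot0.5802=0.0169624.
\]
We may assume that $f_i(0)=0$. By convexity, we may also assume that $f_i(-1)=\pm1$ and $f_i(2)=\pm2$, so that $S$ is integer-valued. Put $m:=\E S$.

Suppose that $f_1(2)=f_2(2)=2$, and let $j$ be the number of $i$'s with $f_i(-1)=1$. Then $m=0.38+0.02j$ and
\[
\E\vp(\tilde S)=0.01(2-m)+0.001j(1-m)\le0.01696.
\]
If $f_1(2)=-f_2(2)$, then $|m|\le0.02$, $S\le3$, $\P(S=3)\le0.001$, and $\P(S=2)\le0.1001$. Hence $\E\vp(\tilde S)<0.004$. If $f_1(2)=f_2(2)=-2$, then $m\ge-0.42$, $S\le2$, and $\P(S=2)\le0.0001$. Hence $\E\vp(\tilde S)<0.0001$.
\end{proof}

\subsection{Proof of Theorem~\ref{th}}\label{sub:th}

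The proof rests on three lemmas, which are proved at the end of this subsection. A prime on a r.v.\ denotes an independent copy.

\begin{lemma}\label{lem:two}
Let $B$ be a Bernoulli r.v.\ and $c\ge0$. Let $f,k\colon\{0,1\}\to\R$ satisfy $f(1)-f(0)\le c$, $k(1)\ge k(0)$, and $\E k(B)=0$. Then
\[
f(B)\cx f(B')-k(B')+c\tilde B.
\]
\end{lemma}

\begin{lemma}\label{lem:restr}
Let $X$ have a log-concave density, and let $J$ be an interval with $\P(X\in J)>0$. Let $X_J$ have the conditional distribution of $X$ given $X\in J$. Then $\tilde X_J\cx\tilde X$.
\end{lemma}

\begin{lemma}\label{lem:lc}
Let $X$ have a log-concave density, and let $f$ be $c$-Lipschitz. Let $k$ be a Borel function such that $\E k(X)=0$ and $\E k(X)\ii{X>s}\ge0$ for all real $s$. Then
\[
f(X)\cx f(X')-k(X')+c\tilde X.
\]
\end{lemma}

Parts (I) and (III) are proved by induction on $n$, the case $n=0$ being trivial. In both induction steps we write $V:=(X_1,\dots,X_{n-1})$, $X:=X_n$, and
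\[
k(x):=\E g(V,x)-\E Y,\qquad G_x:=g(V,x)-\E g(V,x).
\]
Note that $g(V,x)$ is integrable for every $x$. Indeed, this is so for almost every $x$, and $|g(\cdot,x)-g(\cdot,y)|$ is bounded for each pair $x,y$. Also, $\E k(X)=0$ and
\begin{equation}\label{eq:G}
g(V,x)-k(x)-\E Y=G_x.
\end{equation}
The lemmas will be applied with $f=g(v,\cdot)$, for each value $v$ of $V$, and with this one function $k$, which does not depend on $v$.

\medskip
\textbf{(I)}\quad By (d), we may assume that $\vp$ is Lipschitz. Put $c:=c_n$, and let $M$ be the right-hand side of \eqref{eq:I}. Apply the induction hypothesis to $g(\cdot,x)$ and the convex function $z\mapsto\E\vp(z+\varepsilon c\tilde X)$. This gives
\begin{equation}\label{eq:ind}
\E\vp(G_x+\varepsilon c\tilde X)\le M\quad\text{for all }x\in\R\text{ and }\varepsilon=\pm1.
\end{equation}

Suppose first that $X$ is two-valued. Label its values $x^0,x^1$ so that $k(x^1)\ge k(x^0)$, and let $B:=\ii{X=x^1}$. Then $|x^1-x^0|\tilde B=\varepsilon\tilde X$ for some nonrandom sign $\varepsilon$. By Lemma~\ref{lem:two}, for each $v$
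\[
g(v,X)\cx g(v,X')-k(X')+\varepsilon c\tilde X.
\]
Integrating over $v$ and using \eqref{eq:G} and \eqref{eq:ind}, we get
\[
\E\vp(\tilde Y)\le\E\vp(G_{X'}+\varepsilon c\tilde X)\le M.
\]

Suppose now that $X$ has a log-concave density $\pi$. The function
\[
H(s):=\E k(X)\ii{X>s}
\]
is absolutely continuous and tends to $0$ at $\pm\infty$. The set $\{H\ne0\}$ is a countable union of disjoint open intervals $J$. On each of them $H$ has a constant sign $\varepsilon_J$, and $H$ vanishes at the endpoints. It follows that $\P(X\in J)>0$, $\E k(X_J)=0$, and
\[
\E k(X_J)\ii{X_J>s}=H(s)/\P(X\in J)\quad\text{for }s\in J.
\]
Therefore, $\E k(X_J)\ii{\varepsilon_JX_J>s}\ge0$ for all real $s$. The r.v.\ $\varepsilon_JX_J$ has a log-concave density. Apply Lemma~\ref{lem:lc} to it, with the functions $g(v,\varepsilon_J\,\cdot)$ and $k(\varepsilon_J\,\cdot)$, and then apply Lemma~\ref{lem:restr}. For each $v$, this yields
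\begin{align*}
g(v,X_J)&\cx g(v,X_J')-k(X_J')+\varepsilon_Jc\tilde X_J\\
&\cx g(v,X_J')-k(X_J')+\varepsilon_Jc\tilde X,
\end{align*}
where $X_J'$ is independent of all the other r.v.'s. By \eqref{eq:G} and \eqref{eq:ind},
\[
\E\big(\vp(\tilde Y)\,\big|\,X\in J\big)\le\E\vp(G_{X_J'}+\varepsilon_Jc\tilde X)\le M.
\]
Next, $H'=-k\pi$ a.e., whereas $H'=0$ a.e.\ on $\{H=0\}$. Hence $k(X)=0$ a.s.\ on the event $\{H(X)=0\}$. If $k(x)=0$, then by \eqref{eq:G}, (a), and \eqref{eq:ind},
\[
\E\vp\big(g(V,x)-\E Y\big)=\E\vp(G_x)\le\E\vp(G_x+c\tilde X)\le M.
\]
Averaging over the intervals $J$ and the set $\{H=0\}$ proves \eqref{eq:I}.

To obtain $\si^*$, consider the vectors $\big(\E\vp(L_\si)-\E\vp(\tilde Y)\big)_\si\in\R^{2^n}$, where $\vp$ ranges over the Lipschitz convex functions. They form a convex cone. By \eqref{eq:I}, this cone does not meet the open negative orthant. By the separation theorem, some probability vector on $\{-1,1\}^n$ has a nonnegative inner product with every element of the cone. Take it as the distribution of $\si^*$, and use (d).

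\medskip
\textbf{(II)}\quad Again, we may assume that $\vp$ is Lipschitz. Let $M$ be the right-hand side of \eqref{eq:II}. We first reduce to a function of finitely many Poisson r.v.'s.

Choose sets $\X_m\uparrow\X$ such that $\mu(\X_m)<\infty$ and $\rho\le m$ on $\X_m$. The r.v.\ $F$ is a measurable function of countably many counts $\eta(A_1),\eta(A_2),\dots$. Let $D_1,\dots,D_l$ be the cells of positive measure in the partition of $\X_m$ generated by $A_1,\dots,A_m,\X_1,\dots,\X_m$. Put
\[
N:=\big(\eta(D_1),\dots,\eta(D_l)\big),\qquad\la_j:=\mu(D_j),\qquad\bar\rho_j:=\frac1{\la_j}\int_{D_j}\rho\dd\mu.
\]
By martingale convergence, $h(N):=\E(F|N)\to F$ in $L^1$ as $m\to\infty$. So, it suffices to show that $\E\vp\big(h(N)-\E h(N)\big)\le M$ for each fixed $m$.

Let $e_j$ be the $j$th basis vector. By the Mecke formula \cite[Theorem~4.1]{lp}, for $a\in\mathbb Z_+^l$
\begin{align*}
\la_j\P(N=a)\,h(a+e_j)&=\E F\,\eta(D_j)\ii{N=a+e_j}\\
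&=\int_{D_j}\E g(\eta+\delta_x)\ii{N=a}\,\mu(\mathrm{d}x).
\end{align*}
Thus, \eqref{eq:D} implies $|h(a+e_j)-h(a)|\le\bar\rho_j$.

For an integer $q>\max_j\la_j$, let $B_{ji}$ ($j\le l$, $i\le q$) be independent Bernoulli r.v.'s with means $\la_j/q$. Put $N^{(q)}:=(\sum_iB_{ji})_{j\le l}$. By part (I), there are $q_1,\dots,q_l\in\{0,\dots,q\}$ such that
\begin{equation}\label{eq:q}
\E\vp\big(h(N^{(q)})-\E h(N^{(q)})\big)\le\E\vp\Big(\sum_{j=1}^l\bar\rho_j\Big(\sum_{i\le q_j}\tilde B_{ji}-\sum_{i>q_j}\tilde B_{ji}\Big)\Big).
\end{equation}
A Bernoulli r.v.\ is $\cx$ the Poisson r.v.\ with the same mean, because on $\mathbb Z_+$ a convex function lies above the line through its values at $0$ and $1$. So, the right-hand side of \eqref{eq:q} does not decrease when the $B_{ji}$'s are replaced by such Poisson r.v.'s.

Since $\mu$ is atomless, Lyapunov's convexity theorem allows us to split each $D_j$ into sets $D_j^+$ and $D_j^-$ such that
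\[
\mu(D_j^+)=\la_jq_j/q\quad\text{and}\quad\int_{D_j^\pm}\rho\dd\mu=\bar\rho_j\,\mu(D_j^\pm).
\]
Let $\si:=-1$ on $\bigcup_jD_j^-$ and $\si:=1$ elsewhere. After the Poisson replacement, the argument of $\vp$ on the right-hand side of \eqref{eq:q} has the distribution of
\[
\sum_{j=1}^l\bar\rho_j\big[(\eta-\mu)(D_j^+)-(\eta-\mu)(D_j^-)\big].
\]
This r.v.\ is the conditional expectation of $\int\si\rho\dd(\eta-\mu)$ given the counts $\eta(D_j^\pm)$. By Jensen's inequality, the left-hand side of \eqref{eq:q} is therefore at most $M$. It remains to let $q\to\infty$, noting that $h$ and $\vp$ are Lipschitz and that $N^{(q)}\to N$ in distribution, with convergence of the first moments.

\medskip
\textbf{(III)}\quad Put $r:=r_n$ and $R:=\sum_{i<n}\E w_i(r_i(X_i))$. We may assume that the right-hand side of \eqref{eq:III} is finite.

Take any two-valued real r.v.\ $Z$, independent of $V$, with $\E w_n(|Z|)<\infty$. By \eqref{eq:sums} with $Z_n=Z$, the hypothesis of part (III) holds for $n-1$, with the convex function $z\mapsto\E\vp(z+\tilde Z)$ and the constant $C+\E w_n(|Z|)$. Hence, by induction,
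\begin{equation}\label{eq:ind3}
\E\vp(G_x+\tilde Z)\le C+R+\E w_n(|Z|)\quad\text{for all }x\in\X_n.
\end{equation}
This is trivially true if $\E w_n(|Z|)=\infty$, too.

Let $P$ be the distribution of $X$, and put
\[
\Psi(x):=\E\vp\big(g(V,x)-\E Y\big)-w_n(r(x)).
\]
This is well defined for $P$-almost all $x$. It is bounded from below by a $P$-integrable function, since $\vp$ has an affine minorant. We have to show that $\int\Psi\dd P\le C+R$.

If $k(x)=0$, then \eqref{eq:G} and \eqref{eq:ind3} with $Z\equiv r(x)$ give $\Psi(x)\le C+R$. This suffices if $m:=\int k_+\dd P=0$.

Let now $m>0$. For $x,y$ with $k(x)>0>k(y)$, put
\[
\theta:=\frac{-k(y)}{k(x)-k(y)},\qquad P_{x,y}:=\theta\delta_x+(1-\theta)\delta_y,
\]
so that $\int k\dd P_{x,y}=0$. Since $\int k_+\dd P=\int k_-\dd P=m$, one has
\begin{equation}\label{eq:mix}
P=P|_{\{k=0\}}+\iint_{k(x)>0>k(y)}P_{x,y}\,\frac{k(x)-k(y)}m\,P(\mathrm{d}x)P(\mathrm{d}y).
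\end{equation}
Fix such a pair $x,y$ with $w_n(r(x))+w_n(r(y))<\infty$, and let $U$ have the distribution $P_{x,y}$. Put $B:=\ii{U=x}$, and let $Z:=r(x)$ if $U=x$ and $Z:=-r(y)$ if $U=y$. Then
\[
|Z|=r(U)\quad\text{and}\quad\tilde Z=\big(r(x)+r(y)\big)\tilde B.
\]
By \eqref{eq:r} and Lemma~\ref{lem:two}, for each $v$
\[
g(v,U)\cx g(v,U')-k(U')+\tilde Z.
\]
So, by \eqref{eq:G} and \eqref{eq:ind3},
\[
\E\vp\big(g(V,U)-\E Y\big)\le\E\vp(G_{U'}+\tilde Z)\le C+R+\E w_n(r(U)).
\]
That is, $\int\Psi\dd P_{x,y}\le C+R$. Now \eqref{eq:mix} yields $\int\Psi\dd P\le C+R$.

\medskip
It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Put $h:=f(1)-f(0)\le c$ and $a:=k(1)-k(0)\ge0$. After subtracting $\E f(B)$ from both sides, the claim reads
\[
h\tilde B\cx(h-a)\tilde B'+c\tilde B.
\]
If $h\ge0$, then $h\tilde B\cx c\tilde B$ by (b). If $h<0$, then $h=s(h-a)$ for some $s\in(0,1]$, so that $h\tilde B\cx(h-a)\tilde B'$ by (b). In either case, (a) completes the proof.
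\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:restr}]
Let $\pi$ be the density of $X$, and let $\chi\colon(0,1)\to\R$ be its quantile function. Then $\chi'=1/I$, where $I:=\pi\circ\chi$. The function $I$ is positive. It is also concave, because its derivative $(\ln\pi)'\circ\chi$ is nonincreasing; cf.\ \cite{bobkov}.

The quantile function of $X_J$ is $\chi_J(u)=\chi(s+\tau u)$, where $\tau=\P(X\in J)$ and $0\le s\le1-\tau$. We may assume that $\tau<1$. Since
\[
s+\tau u=\tau u+(1-\tau)\frac s{1-\tau},
\]
the concavity and positivity of $I$ give $I(s+\tau u)\ge\tau I(u)$. Hence $\chi_J'\le\chi'$, that is, $\Delta:=\chi-\chi_J$ is nondecreasing.

Regard $\chi$, $\chi_J$, and $\Delta$ as r.v.'s on $(0,1)$. For a Lipschitz convex $\vp$ with right derivative $\vp'$,
\[
\E\vp(\tilde\chi)\ge\E\vp(\tilde\chi_J)+\E\vp'(\tilde\chi_J)\tilde\Delta.
\]
The last term is the covariance of two nondecreasing functions and hence is nonnegative. It remains to use (d).
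\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lc}]
We shall twice use the following form of Hardy's lemma. Let $\omega$ be nondecreasing on $(0,1)$, and let $\kappa$ and $\omega\kappa$ be integrable. Then
\begin{equation}\label{eq:hardy}
\int_0^1\kappa=0\ \text{ and }\ \int_u^1\kappa\ge0\ \text{ for all }u\quad\Longrightarrow\quad\int_0^1\omega\kappa\ge0.
\end{equation}
Indeed, a bounded $\omega$ is a constant plus a positive mixture of indicators of intervals with right endpoint $1$. The general case follows by truncation.

We may assume that $\E X=0$. Write $X=\chi(U)$ and $X'=\chi(U')$, where $\chi$ is the quantile function and $U,U'$ are independent and uniform on $(0,1)$. For $\alpha\in[0,1]$, put
\[
T(\alpha):=\int_{1-\alpha}^1\chi=\inf_{s\in\R}\big[\alpha s+\E(X-s)_+\big]\ge0.
\]
The two sides of the claimed relation have the same mean. So, by (c), it suffices to fix a real $t$ and show that
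\begin{equation}\label{eq:goal}
\E(f(X)-t)_+\le\E\big(f(X')-k(X')+cX-t\big)_+.
\end{equation}

Let $a(u):=\ii{f(\chi(u))>t}$ and $A(u):=\int_0^ua$. Let $\hat A$ be the least concave majorant of $A$ on $[0,1]$, and let $\beta$ be its right derivative. Then $\beta$ is nonincreasing, $0\le\beta\le1$, and
\begin{equation}\label{eq:beta}
\int_0^1(a-\beta)=0,\qquad\int_u^1(a-\beta)=\hat A(u)-A(u)\ge0.
\end{equation}
The set $\{\hat A>A\}$ is a countable union of disjoint open intervals $E$. On each of them $\beta$ is a constant, $\beta_E$, equal to the average of $a$ over $E$. Outside these intervals, $\beta=a$ a.e.

We first bound the left-hand side of \eqref{eq:goal}. The function $c\chi-f\circ\chi$ is nondecreasing. So, by \eqref{eq:hardy} and \eqref{eq:beta},
\[
\int_0^1(f\circ\chi-t)(a-\beta)\le c\int_0^1\chi\,(a-\beta)=c\sum_E\int_E\chi\,(a-\beta_E).
\]
Let $J:=\chi(E)$, and let $|E|$ be the length of $E$. For every real $s$, Lemma~\ref{lem:restr} gives
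\begin{align*}
\frac1{|E|}\int_E\chi\,(a-\beta_E)=\frac1{|E|}\int_E(\chi-\E X_J)\,a
&\le\beta_Es+\E(\tilde X_J-s)_+\\
&\le\beta_Es+\E(X-s)_+.
\end{align*}
Taking the infimum in $s$, we get $\int_E\chi\,(a-\beta_E)\le|E|\,T(\beta_E)$. Since $T\ge0$, it follows that
\begin{equation}\label{eq:upper}
\E(f(X)-t)_+=\int_0^1(f\circ\chi-t)\,a\le\int_0^1(f\circ\chi-t)\beta+c\int_0^1T\circ\beta.
\end{equation}

To bound the right-hand side of \eqref{eq:goal} from below, consider the indicator $b:=\ii{U>1-\beta(U')}$. One has $\E(b|U')=\beta(U')$ and $\E(Xb|U')=T(\beta(U'))$. Therefore,
\begin{align}
\E\big(f(X')-k(X')+cX-t\big)_+&\ge\E\big(f(X')-k(X')+cX-t\big)b\notag\\
&=\int_0^1(f\circ\chi-t)\beta-\int_0^1(k\circ\chi)\beta+c\int_0^1T\circ\beta.\label{eq:lower}
\end{align}
By the conditions on $k$, \eqref{eq:hardy} applies with $\omega=-\beta$ and $\kappa=k\circ\chi$. It gives $-\int_0^1(k\circ\chi)\beta\ge0$. Comparing \eqref{eq:upper} with \eqref{eq:lower}, we obtain \eqref{eq:goal}.
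\end{proof}

This completes the proof of Theorem~\ref{th}.

\end{document}
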